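\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title[Concentration of entropy dissipation]{A short proof of the concentration of entropy dissipation for scalar conservation laws in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

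\begin{abstract}
We give a short proof of a theorem of Bianchini and Marconi: countably many Lipschitz curves carry all the entropy dissipated by a bounded entropy solution of a one-dimensional scalar conservation law. We treat the Kruzhkov entropies one at a time, and we use no information on the characteristics or on the regularity of the solution.

The only result on conservation laws that we need is Kruzhkov's well-posedness theorem. The flux can be any locally Lipschitz function.
\end{abstract}

\maketitle

\section{Introduction}
\label{S_intro}

This paper concerns bounded entropy solutions of
\begin{equation}
\label{E_cl}
u_t+f(u)_x=0,\qquad u:\R^+\times\R\to[-M,M],\quad f:\R\to\R\ \text{locally Lipschitz},
\end{equation}
where $\R^+=(0,+\infty)$. These are the measurable functions which satisfy
\begin{equation}
\label{E_entropy}
\mu_\eta:=\eta(u)_t+q(u)_x\le 0\qquad\text{in }\mathcal D'(\R^+\times\R)
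\end{equation}
whenever $\eta:\R\to\R$ is convex and $q$ is a primitive of $\eta'f'$. Each $\mu_\eta$ is then a nonpositive Radon measure, and the question is where it lives. As in \cite{BM}, the dissipation is called \emph{concentrated} if a countably $1$-rectifiable set carries the measures $\mu_\eta$.

When $u$ has locally bounded variation, the chain rule of Vol'pert \cite{Volpert} shows that $\mu_\eta$ is carried by the jump set of $u$. By Oleinik's estimate \cite{Oleinik}, this settles the case of a uniformly convex flux. For other fluxes $u$ need not be $\BV$ at positive times. De Lellis and Rivi\`ere \cite{DLR} obtained concentration for a class of fluxes whose second derivative has isolated zeros, and Bianchini and Marconi \cite[Theorem 1]{BM} obtained it for every smooth flux.

Later work addresses solutions whose entropy production is a signed measure. Marconi \cite{Marconi} treats Burgers' equation, and Ancona, Marconi and Talamini \cite{AMT} treat $C^2$ fluxes under a nondegeneracy condition. Both papers rest on a Lagrangian representation of the kinetic formulation, which in \cite{AMT} comes from Smirnov's decomposition of normal currents. For partial results in several space dimensions see \cite{DOW}.

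Our aim is an elementary proof of the theorem of Bianchini and Marconi, in the following form. Throughout, $L$ is a Lipschitz constant of $f$ on $[-M,M]$.

\begin{maintheorem}
\label{T_main}
Let $u$ be a bounded entropy solution of \eqref{E_cl}. There is a set $J$, the union of the graphs of countably many $L$-Lipschitz curves $\gamma:\R^+\to\R$, such that
\[
\mu_\eta\big((\R^+\times\R)\setminus J\big)=0\qquad\text{for every convex entropy }\eta.
\]
\end{maintheorem}

The flux need not be smooth or nondegenerate. By linearity the conclusion extends to differences of convex entropies, and so to all $\eta\in C^2$.

The idea is to fix a level $k\in\R$ and to regard $(u-k)^+$ and $(u-k)^-$ as the densities of two species. They move with the same velocity
\[
a_k(u)=\frac{f(u)-f(k)}{u-k},
\]
and, since their difference is conserved, they lose mass at the same rate $m_k\ge0$. No mass enters the region between two trajectories of $a_k(u)$. Hence the loss inside this region is at most the initial mass of the \emph{scarcer} species. This is easy to justify for $\BV$ solutions, and the resulting inequality passes to the limit. For two curves $\gamma_1,\gamma_2$, not necessarily ordered, write
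\[
S(\gamma_1,\gamma_2):=\big\{(t,x)\in\R^+\times\R:\gamma_1(t)<x<\gamma_2(t)\big\}.
\]

\begin{maintheorem}
\label{T_strip}
Let $u$ be an entropy solution of \eqref{E_cl} with initial datum $u_0$, let $k\in\R$, and let $m_k=-\mu_\eta$ for $\eta(w)=(w-k)^+$. There are $L$-Lipschitz curves $\gamma_y:[0,+\infty)\to\R$, $y\in\Q$, such that $\gamma_y(0)=y$ and, for all rational $y<z$,
\begin{equation}
\label{E_strip}
m_k\big(S(\gamma_y,\gamma_z)\big)\le\min\bigg\{\int_y^z(u_0-k)^+dx,\ \int_y^z(u_0-k)^-dx\bigg\}.
\end{equation}
\end{maintheorem}

Two observations lead from here to Theorem \ref{T_main}.
\begin{enumerate}
\item The right-hand side of \eqref{E_strip} is at most the $L^1(y,z)$ distance of $u_0$ from any constant. Since step functions are dense in $L^1$, the curves $\gamma_y$ carry all of $m_k$.
\item The curves depend on $k$, and there are uncountably many levels. However, the mass which $m_k$ gives to a piece of a fixed Lipschitz curve is a Lipschitz function of $k$. So the curves of the rational levels carry every $m_k$, and by superposition every $\mu_\eta$.
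\end{enumerate}

Several ingredients are borrowed. From \cite{BM} we take the scheme of building curves for approximate solutions, passing to the limit, and balancing $(u-k)^\pm$ between two curves. The sign condition that we impose on the curves is the part, relative to a single level, of the boundary condition of \cite{BLN} which defines the admissible boundaries of \cite{BM}. The Filippov trajectories \cite{Filippov} of $a_k(u)$ are the particle paths studied by Fjordholm, M{\ae}hlen and {\O}rke \cite{FMO}; the use of Filippov's theory for conservation laws goes back to Dafermos \cite{Dafermos}. Moving a curve so as to control the sign of an entropy flux across it is the method of shifts of Leger \cite{Leger} and Leger--Vasseur \cite{LV}, and Lemma \ref{L_existence} is a version of their construction. What we add is the estimate \eqref{E_strip} and its use through (1) and (2).

The saving comes from letting the curves depend on $k$. An admissible boundary of \cite{BM} satisfies a condition at every level, and this makes it a characteristic. The proof there goes on to describe the whole family of characteristics and the traces of $u$, and then to exclude diffuse dissipation on the straight characteristics and at their endpoints. None of these steps is needed here, nor are Young measures, blow-ups or the kinetic formulation. On the other hand, we do not recover the other results of \cite{BM} (structure of characteristics, initial traces, measure valued solutions), and unlike \cite{Marconi,AMT} we rely on the sign in \eqref{E_entropy}.

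\subsection{Structure of the paper}

Section \ref{S_prel} introduces the measures $m_k$, computes their restriction to a Lipschitz curve (Lemma \ref{L_curve}) and recalls Kruzhkov's theorem.

In Section \ref{S_abs} we construct the curves for $\BV$ solutions (Lemma \ref{L_existence}) and estimate the dissipation between two of them (Lemma \ref{L_balance}). Theorem \ref{T_strip} follows by approximation.

Section \ref{S_conc} contains observations (1) and (2), as Lemmas \ref{L_level} and \ref{L_lip}, and the proof of Theorem \ref{T_main}.

\section{Preliminaries}
\label{S_prel}

After changing $f$ outside $[-M,M]$, we may assume that it is $L$-Lipschitz on $\R$. All solutions take values in $[-M,M]$. A \emph{curve} is an $L$-Lipschitz function $\gamma:[0,+\infty)\to\R$, and $\Graph(\gamma)=\{(t,\gamma(t)):t>0\}$. We write $s^\pm=\max\{\pm s,0\}$.

\subsection{Kruzhkov entropies}

For $k\in\R$ let
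\[
a_k(w):=\frac{f(w)-f(k)}{w-k}\quad\text{if }w\ne k,\qquad a_k(k):=0.
\]
Then $|a_k|\le L$, and $a_k$ is continuous on $\R\setminus\{k\}$. The functions
\[
\eta_k^\pm(w):=(w-k)^\pm,\qquad q_k^\pm(w):=a_k(w)(w-k)^\pm
\]
are convex entropies with their fluxes. Since $\eta_k^+-\eta_k^-=w-k$ and $q_k^+-q_k^-=f(w)-f(k)$, equation \eqref{E_cl} shows that both pairs have the same dissipation, which we denote by $-m_k$. Thus $m_k\ge0$ and, for either sign,
\begin{equation}
\label{E_mk}
\int\varphi\,dm_k=\iint\big(\eta_k^\pm(u)\varphi_t+q_k^\pm(u)\varphi_x\big)\,dx\,dt.
\end{equation}
By mollification, this holds for all Lipschitz $\varphi$ with compact support in $\R^+\times\R$.

If $\eta$ is convex, then $\eta''$ is a nonnegative Radon measure, and there are constants $c_0,c_1,c_2$ such that on $[-M,M]$
\[
\eta(w)=c_0w+c_1+\int_{(-M,M)}\eta_k^+(w)\,\eta''(dk),\qquad
q(w)=c_0f(w)+c_2+\int_{(-M,M)}q_k^+(w)\,\eta''(dk).
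\]
Therefore
\begin{equation}
\label{E_superposition}
\mu_\eta=-\int_{(-M,M)}m_k\,\eta''(dk).
\end{equation}
This identity holds on test functions by Fubini's theorem, and then on Borel sets by a monotone class argument.

The flux of $\eta_k^\pm$ relative to a curve $\gamma$ is
\begin{equation}
\label{E_Q}
Q^\pm_{k,\gamma}(t,w):=q_k^\pm(w)-\dot\gamma(t)\eta_k^\pm(w)=\big(a_k(w)-\dot\gamma(t)\big)(w-k)^\pm.
\end{equation}
It is defined for a.e.\ $t$, continuous in $w$, and bounded for $|w|\le M$.

\begin{lemma}
\label{L_curve}
Let $u$ be an entropy solution, $\gamma$ a curve and $\theta\in C^1_c(\R^+)$. For either sign,
\begin{multline}
\label{E_curve}
\int_{\Graph(\gamma)}\theta(t)\,dm_k\\
=\lim_{\e\to0}\int_0^{+\infty}\frac{\theta(t)}{\e}\int_0^\e\Big[Q^\pm_{k,\gamma}\big(t,u(t,\gamma(t)-r)\big)-Q^\pm_{k,\gamma}\big(t,u(t,\gamma(t)+r)\big)\Big]dr\,dt.
\end{multline}
\end{lemma}

\begin{proof}
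Use \eqref{E_mk} with $\varphi=\theta\psi_\e$, where $\psi_\e(t,x)=(1-|x-\gamma(t)|/\e)^+$. By dominated convergence, $\int\theta\psi_\e\,dm_k$ tends to the left-hand side of \eqref{E_curve}. The term containing $\theta'$ is $O(\e)$. Since $\partial_t\psi_\e=-\dot\gamma\,\partial_x\psi_\e$, the other terms add up to the integral on the right-hand side.
\end{proof}

\subsection{Approximation by $\BV$ solutions}

\begin{definition}
An entropy solution $u$ has \emph{initial datum} $u_0$ if for every $R>0$
\[
\lim_{\tau\to0}\frac1\tau\int_0^\tau\int_{-R}^R|u(t,x)-u_0(x)|\,dx\,dt=0.
\]
It is a \emph{$\BV$ solution} if $u\in C([0,+\infty);L^1(\R))$ and $u(t)\in\BV(\R)$ for all $t\ge0$.
\end{definition}

For a $\BV$ solution the one-sided limits $u(t,x\pm)$ exist at every point. They are Borel functions of $(t,x)$, because they are limits of one-sided averages.

The next theorem is from \cite{Kruzhkov}; for Lipschitz fluxes see \cite[Chapter 6]{Bressan} or \cite[Chapter 2]{HR}.

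\begin{theorem}[Kruzhkov]
\label{T_Kruzhkov}
Every $v_0\in L^1(\R)\cap\BV(\R)$ with $|v_0|\le M$ is the initial datum of a $\BV$ solution. Any two entropy solutions $u,v$ satisfy
\[
|u-v|_t+\big(\sign(u-v)(f(u)-f(v))\big)_x\le0\qquad\text{in }\mathcal D'(\R^+\times\R),
\]
and hence, for every $R>0$ and a.e.\ $0<s<t$,
\begin{equation}
\label{E_contraction}
\int_{|x|<R-Lt}|u-v|(t,x)\,dx\le\int_{|x|<R-Ls}|u-v|(s,x)\,dx.
\end{equation}
\end{theorem}

\begin{corollary}
\label{C_approx}
If $u$ is an entropy solution with initial datum $u_0$, there are $\BV$ solutions $u^n$ such that $u^n(0)\to u_0$ in $L^1_\loc(\R)$ and $u^n\to u$ in $L^1_\loc(\R^+\times\R)$.
\end{corollary}

\begin{proof}
Define $u^n(0)$ by cutting off and mollifying $u_0$. Average \eqref{E_contraction}, with $v=u^n$, over $s\in(0,\tau)$ and let $\tau\to0$. For a.e.\ $t$ the left-hand side is then at most $\|u^n(0)-u_0\|_{L^1(-R,R)}$.
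\end{proof}

\begin{remark}
\label{R_datum}
It is enough to prove Theorem \ref{T_main} for solutions which have an initial datum. Indeed, by Lebesgue's differentiation theorem, $u(s+\cdot,\cdot)$ has initial datum $u(s,\cdot)$ for a.e.\ $s>0$. Apply the theorem from a sequence of such times $s_j\to0$, extend the curves as constants to $[0,s_j]$, and take the union over $j$.
\end{remark}

\section{Absorbing boundaries}
\label{S_abs}

Here we prove Theorem \ref{T_strip}. The level $k$ is fixed throughout the section.

\begin{definition}
A curve $\gamma$ is an \emph{absorbing boundary} for a $\BV$ solution $u$ if, for both signs and a.e.\ $t>0$,
\begin{equation}
\label{E_absorbing}
Q^\pm_{k,\gamma}\big(t,u(t,\gamma(t)-)\big)\ \ge\ 0\ \ge\ Q^\pm_{k,\gamma}\big(t,u(t,\gamma(t)+)\big).
\end{equation}
\end{definition}

So on each side of $\gamma$ the two species can only flow towards the curve.

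\begin{lemma}
\label{L_existence}
Let $u$ be a $\BV$ solution. For every $y\in\R$ there is an absorbing boundary $\gamma$ with $\gamma(0)=y$.
\end{lemma}

\begin{proof}
{\it Step 1: the curve.} Let $\gamma_n$ solve
\[
\dot\gamma_n(t)=n\int_{\gamma_n(t)}^{\gamma_n(t)+1/n}a_k(u(t,x))\,dx\quad\text{for a.e.\ }t>0,\qquad\gamma_n(0)=y.
\]
A solution exists because the right-hand side is bounded by $L$, measurable in time and Lipschitz in the position. A subsequence, not relabeled, converges locally uniformly to a curve $\gamma$. Fatou's lemma, applied on every time interval, gives
\begin{equation}
\label{E_Fatou}
\liminf_{n\to\infty}\dot\gamma_n(t)\le\dot\gamma(t)\le\limsup_{n\to\infty}\dot\gamma_n(t)\qquad\text{for a.e.\ }t>0.
\end{equation}

{\it Step 2: the signs.} Fix one of the two signs. Let $u_l(t),u_r(t)$ be the left and right limits of $u(t)$ at $\gamma(t)$, and let $Q_l(t),Q_r(t)$ be the corresponding values of $Q^\pm_{k,\gamma}(t,\cdot)$. We claim that
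\begin{equation}
\label{E_product}
Q_l(t)\,Q_r(t)\le0\qquad\text{for a.e.\ }t>0.
\end{equation}
If $u_l(t)=k$ or $u_r(t)=k$, one factor vanishes. Otherwise $a_k$ is continuous at both values. Now $\dot\gamma_n(t)$ is the average of $a_k(u(t,\cdot))$ over an interval whose endpoints tend to $\gamma(t)$, so its cluster points lie between $a_k(u_l(t))$ and $a_k(u_r(t))$. By \eqref{E_Fatou} so does $\dot\gamma(t)$, and \eqref{E_product} follows from the last expression in \eqref{E_Q}.

By Lemma \ref{L_curve} and dominated convergence, for every nonnegative $\theta\in C^1_c(\R^+)$
\[
\int_0^{+\infty}\theta\,(Q_l-Q_r)\,dt=\int_{\Graph(\gamma)}\theta\,dm_k\ge0.
\]
Hence $Q_l\ge Q_r$ a.e. Together with \eqref{E_product}, this gives $Q_l\ge0\ge Q_r$ a.e.
\end{proof}

\begin{lemma}
\label{L_balance}
Let $u$ be a $\BV$ solution, and let $\gamma_1,\gamma_2$ be absorbing boundaries with $\gamma_1(0)<\gamma_2(0)$. For either sign,
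\[
m_k\big(S(\gamma_1,\gamma_2)\big)\le\int_{\gamma_1(0)}^{\gamma_2(0)}(u(0,x)-k)^\pm\,dx.
\]
\end{lemma}

\begin{proof}
Write $S=S(\gamma_1,\gamma_2)$ and $h(s)=\min\{s^+,1\}$. As $\e\searrow0$, the functions
\[
\psi_\e(t,x)=h\Big(\frac{x-\gamma_1(t)}{\e}\Big)\,h\Big(\frac{\gamma_2(t)-x}{\e}\Big)
\]
increase to the characteristic function of $S$. Let $\theta\ge0$ be Lipschitz with compact support in $\R^+$. By \eqref{E_mk},
\[
\int\theta\psi_\e\,dm_k=\iint\theta'\psi_\e\,(u-k)^\pm\,dx\,dt+\int_0^{+\infty}\theta R_\e\,dt,
\]
where, with $\gamma_i=\gamma_i(t)$,
\[
R_\e(t)=\frac1\e\int_0^\e\Big[Q^\pm_{k,\gamma_1}\big(t,u(t,\gamma_1+r)\big)-Q^\pm_{k,\gamma_2}\big(t,u(t,\gamma_2-r)\big)\Big]\,h\Big(\frac{\gamma_2-\gamma_1-r}{\e}\Big)\,dr.
\]
The functions $R_\e$ are uniformly bounded, and they vanish where $\gamma_1\ge\gamma_2$. At a.e.\ other time they converge to
\[
Q^\pm_{k,\gamma_1}\big(t,u(t,\gamma_1(t)+)\big)-Q^\pm_{k,\gamma_2}\big(t,u(t,\gamma_2(t)-)\big),
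\]
which is nonpositive by \eqref{E_absorbing}. Therefore
\[
\int_S\theta\,dm_k\le\int_0^{+\infty}\theta'(t)E(t)\,dt,\qquad E(t):=\int_{\{\gamma_1(t)<x<\gamma_2(t)\}}(u(t,x)-k)^\pm\,dx.
\]
For small $\delta>0$, let $\theta$ be $0$ on $(0,\delta]$, affine on $[\delta,2\delta]$, equal to $1$ on $[2\delta,1/\delta]$ and nonincreasing afterwards. Since $E\ge0$,
\[
m_k\big(S\cap\{2\delta<t<1/\delta\}\big)\le\frac1\delta\int_\delta^{2\delta}E(t)\,dt.
\]
The function $E$ is continuous on $[0,+\infty)$, so letting $\delta\to0$ gives $m_k(S)\le E(0)$.
\end{proof}

Only this last inequality has to be passed to the limit. This is why traces of $L^\infty$ solutions play no role.

\begin{proof}[Proof of Theorem \ref{T_strip}]
Take $u^n$ as in Corollary \ref{C_approx} and let $m^n_k$ be the corresponding measures. By \eqref{E_mk}, $m_k^n\to m_k$ in distributions. For each $y\in\Q$, Lemma \ref{L_existence} gives an absorbing boundary $\gamma^n_y$ for $u^n$ which starts at $y$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence $\gamma_y^n$ converges locally uniformly to a curve $\gamma_y$ for every $y\in\Q$.

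Fix rational $y<z$ and $\varphi\in C^\infty_c(S(\gamma_y,\gamma_z))$ with $0\le\varphi\le1$. For large $n$ the support of $\varphi$ lies in $S(\gamma^n_y,\gamma^n_z)$. By Lemma \ref{L_balance}, for either sign,
\[
\int\varphi\,dm_k=\lim_{n\to\infty}\int\varphi\,dm_k^n\le\lim_{n\to\infty}\int_y^z(u^n(0,x)-k)^\pm\,dx=\int_y^z(u_0-k)^\pm\,dx.
\]
As $S(\gamma_y,\gamma_z)$ is open, taking the supremum over $\varphi$ gives \eqref{E_strip}.
\end{proof}

\section{Concentration}
\label{S_conc}

Let $u$ be an entropy solution with initial datum $u_0$. For each $k\in\R$ choose curves as in Theorem \ref{T_strip}, and let $J_k$ be the union of their graphs.

\begin{lemma}
\label{L_level}
For every $k\in\R$ the measure $m_k$ is concentrated on $J_k$.
\end{lemma}

\begin{proof}
Fix $N\in\N$ and let $\Delta_N=\{(t,x):t>0,\ |x|<N-Lt\}$. Take rational points $-N=y_0<\dots<y_p=N$ and a step function $v$ with value $c_i$ on $I_i=(y_{i-1},y_i)$.

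If $c_i\le k$ then $(u_0-k)^+\le|u_0-c_i|$, and if $c_i\ge k$ then $(u_0-k)^-\le|u_0-c_i|$. In both cases \eqref{E_strip} gives
\[
m_k(S_i)\le\int_{I_i}|u_0-v|\,dx,\qquad S_i:=S(\gamma_{y_{i-1}},\gamma_{y_i}).
\]
The sets $S_i$ cover $\Delta_N\setminus J_k$. Indeed, a point $(t,x)$ of this set satisfies $\gamma_{y_0}(t)<x<\gamma_{y_p}(t)$ and lies on none of the curves, so it belongs to $S_i$ for the first $i$ such that $x<\gamma_{y_i}(t)$. Hence
\[
m_k(\Delta_N\setminus J_k)\le\|u_0-v\|_{L^1(-N,N)}.
\]
Step functions with rational breakpoints are dense in $L^1(-N,N)$, so the left-hand side is zero. Now let $N\to\infty$.
\end{proof}

\begin{lemma}
\label{L_lip}
Let $\gamma$ be a curve, $T>0$, and $B$ a Borel subset of $\Graph(\gamma)\cap\{t<T\}$. Then
\[
m_k(B)\le m_{k'}(B)+4LT|k-k'|\qquad\text{for all }k,k'\in\R.
\]
\end{lemma}

\begin{proof}
We have $\eta_k^+(w)=w-\min\{w,k\}$ and $q_k^+(w)=f(w)-f(\min\{w,k\})$. Thus
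\[
|Q^+_{k,\gamma}-Q^+_{k',\gamma}|\le2L|k-k'|.
\]
By Lemma \ref{L_curve}, for every nonnegative $\theta\in C^1_c(\R^+)$,
\[
\int_{\Graph(\gamma)}\theta\,dm_k\le\int_{\Graph(\gamma)}\theta\,dm_{k'}+4L|k-k'|\int_0^{+\infty}\theta\,dt.
\]
Identify $\Graph(\gamma)$ with $\R^+$ through the time coordinate. We have obtained an inequality between Radon measures on $\R^+$, and it remains to evaluate it on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main}]
By Remark \ref{R_datum} we may assume that $u$ has an initial datum. The set
\[
J:=\bigcup_{k'\in\Q}J_{k'}
\]
is a countable union of graphs of $L$-Lipschitz curves. By Lemma \ref{L_level} it carries $m_{k'}$ for every $k'\in\Q$.

Let $k\in\R$, let $\gamma$ be one of the curves which form $J_k$, and set $B=(\Graph(\gamma)\setminus J)\cap\{t<T\}$. For rational $k'$ we have $m_{k'}(B)=0$, so $m_k(B)\le4LT|k-k'|$ by Lemma \ref{L_lip}. Letting $k'\to k$ gives $m_k(B)=0$. Since $T$ is arbitrary and $J_k$ consists of countably many graphs, $m_k(J_k\setminus J)=0$. By Lemma \ref{L_level}, $m_k$ is therefore concentrated on $J$. This holds for every real $k$, and \eqref{E_superposition} gives the same conclusion for every $\mu_\eta$.
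\end{proof}

\begin{remark}
The set $J$ may run through regions where $u$ is smooth, but it can be trimmed afterwards. A Radon measure on the line gives no mass to the set where its symmetric derivative vanishes. Applying this on each curve, we see that $\mu_\eta$ is carried by the points $P\in J$ such that
\[
\limsup_{r\to0}\frac{|\mu_\eta|(B_r(P))}{r}>0.
\]
Testing \eqref{E_entropy} with a cutoff function gives $|\mu_\eta|(B_r(P))\le Cr^{-1}\iint_{B_{2r}(P)}|u-c|$ for small $r$ and every $c\in[-M,M]$. So none of these points is a Lebesgue point of $u$, and Theorem \ref{T_main} remains true if all Lebesgue points of $u$ are removed from $J$.
\end{remark}

\end{document}
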